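# Non-perturbative area law for the entanglement entropy of polymer quantized scalar fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum of a polymer quantized scalar field is not Gaussian, and the evidence for its area law has come from first order perturbation theory. Here we prove the law without perturbation theory. For ferromagnetically coupled polymer oscillators we bound the von Neumann entropy of any region by a sum of static susceptibilities over the bonds leaving it. No spectral gap is assumed. On the cubic lattice in $d\ge2$ space dimensions we obtain $c|\partial A|\le S(A)\le C|\partial A|$ for every region, every polymer scale and every mass, including zero. For mass $\mu>0$ one may take $C=2/\mu^2$ in any dimension. In the radial regularization we show that a ball has entropy of the order of its area whenever the polymer length is at least the lattice spacing. For smaller polymer lengths we bound the entropy averaged over the radius.

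## I. Introduction

The entropy of a black hole is proportional to the area of its horizon [1]. Bombelli *et al.* and Srednicki found the same scaling for the vacuum entanglement of a free scalar field [2,3], and it was later proved for massive harmonic lattices [4]. All these calculations use the Gaussian form of the vacuum.

That form is lost in polymer quantization [5], the method used in loop quantum gravity. Demarie and Terno studied the entanglement of two polymer oscillators [6]. Barman and Sardar [7] treated the field by expanding to first order in the coupling between neighbouring oscillators. Their numerical results on a radial lattice of 60 sites follow an area law, with a slope that falls as the polymer length grows. However, the coupling is not small for a massless field, and the error of the expansion is not controlled.

General theorems do not settle the question. The area laws for gapped systems in one dimension [8] and, recently, in two [9] assume a finite local dimension. The extensions to bosons and gauge fields [10] are one dimensional and also assume a gap. Closest in spirit to our work is that of Aizenman and Warzel [11]. They use positivity of the wave function and the FKG inequality to prove $S\le C|\partial A|\ln|\partial A|$ for rectangular regions of the subcritical quantum Ising model in any dimension.

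In this article we prove the polymer area law, with no logarithm and with a matching lower bound. We first bound the entanglement entropy by a classical mutual information in the Euclidean path integral. We then bound this information by a susceptibility. Only averaged conditional covariances enter the second step. This matters because the Gaussian bounds for an integer valued field hold in zero external field and can fail after conditioning.

Section II describes the systems, states the results and recalls the correlation inequalities that we need. Section III contains the proofs. In Section IV we discuss what remains open.

## II. Polymer oscillators and the area law

### A. Coupled polymer oscillators

Let $\Lambda$ be a finite set and $K$ a positive definite real matrix on it. The classical Hamiltonian is $\frac12\sum_i\pi_i^2+\frac1{2a^2}\varphi\cdot K\varphi$, where $a$ is the lattice spacing. Polymer quantization replaces $\pi_i$ by $\sin(\lambda\pi_i)/\lambda$. As in [7] we use the $\pi$-periodic sector and the parameter $\gamma=\lambda^2/a$, the polymer length in lattice units.

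In this sector $\varphi_i=2\lambda n_i$ with $n_i\in\mathbb Z$, and $\theta_i=2\lambda\pi_i$ is an angle. Up to the factor $4\gamma/a$ the Hamiltonian is

$$
H=\tfrac12\,n\cdot Kn+W(\theta),\qquad W=2t\sum_i(1-\cos\theta_i),\qquad t=\frac1{32\gamma^2}.\tag{1}
$$

The operators $e^{\pm\mathrm i\theta_i}$ shift $n_i$ by one. By the Perron–Frobenius theorem the ground state $\psi$, of energy $E$, is unique. It is strictly positive in both the $n$ and the $\theta$ representation.

We write $S(A)$ for the von Neumann entropy of $\psi$ reduced to $A\subset\Lambda$, and put $B=\Lambda\setminus A$. The correlation function and the static susceptibilities are

$$
G_{ij}(s)=\langle\psi|n_i\,e^{-|s|(H-E)}n_j|\psi\rangle,\qquad \chi_{ij}=\int_{\mathbb R}G_{ij}(s)\,ds,\qquad \chi_j=\sum_i\chi_{ij}.
$$

We call $K$ *ferromagnetic* if its off-diagonal entries are nonpositive and its row sums are nonnegative. The symbol $\preceq$ denotes the order of quadratic forms.

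**Theorem 1.** For ferromagnetic $K$, every $\gamma>0$ and every $A$,

$$
S(A)\le\sum_{i\in A,\;j\in B}|K_{ij}|\,(\chi_i+\chi_j).\tag{2}
$$

### B. Free scalar field

Let $\mu\ge0$ be the mass in lattice units. On the cubic lattice (see [12] for this setting) we take any finite $\Lambda\subset\mathbb Z^d$ and $K=-\Delta+\mu^2$, with the field set to zero outside $\Lambda$. Let $|\partial A|$ be the number of bonds joining $A$ to $B$.

**Theorem 2.** For all $\Lambda$ and $A$ we have $S(A)\le2\chi_*|\partial A|$, where one may take

* (a) $\chi_*=1/\mu^2$, for $\mu>0$ and all $d\ge1$, $\gamma>0$;
* (b) $\chi_*=C(d,\gamma)<\infty$, for $d\ge2$ and all $\mu\ge0$, $\gamma>0$;
* (c) $\chi_*=C\gamma^{-4}$ with an absolute constant $C$, for $\gamma\ge1$ and all $d\ge1$, $\mu\ge0$.

In each case $S(A)\ge c\,|\partial A|$ with $c=c(d,\mu,\gamma)>0$.

In the radial regularization [3,7] each real spherical harmonic of degree $l$ carries an independent chain of $N$ oscillators. With $n_{N+1}=0$ its matrix is given by

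$$
n\cdot Kn=\sum_{j=1}^N\Big[\big(j+\tfrac12\big)^2\Big(\frac{n_j}{j}-\frac{n_{j+1}}{j+1}\Big)^2+\Big(\frac{l(l+1)}{j^2}+\mu^2\Big)n_j^2\Big].\tag{3}
$$

The ball of radius $R<N$ has entropy $S(R)=\sum_l(2l+1)S_l(R)$, where $S_l(R)$ is the entropy of the first $R$ sites of the chain.

**Theorem 3.** Let $\mu\ge0$ and $1\le R<N$. Below, $C$ is an absolute constant.

* (a) For every $\gamma$, $S(R)\ge c(\mu,\gamma)R^2$ with $c(\mu,\gamma)>0$.
* (b) For $\gamma\ge1$, $S(R)\le C\,[\gamma^{-4}R^2+R\ln(2R)]$.
* (c) For every $\gamma$,
$$\frac1N\sum_{R<N}S(R)\le CN^2\ln\Big(2+\frac{t}{\mu^2+N^{-2}}\Big).$$

Parts (a) and (b) include the main example of [7], namely $\gamma=1$ and $\mu=0$.

### C. Path integral and correlation inequalities

Fix a small time step $\epsilon$, put $q=\epsilon t$, and consider paths $n(k)\in\mathbb Z^\Lambda$ with $n(\pm M)=0$ and probability

$$
P(n)\propto\prod_{k=-M}^{M-1}q^{|n(k+1)-n(k)|^2}\prod_{|k|<M}e^{-\epsilon\,n(k)\cdot Kn(k)/2}.\tag{4}
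$$

This is a centred Gaussian weight restricted to the integers. The law of $X=n(0)$ is the square of a positive vector $\psi_{\epsilon,M}$.

The kernel $q^{|n-n'|^2}$ equals $1+2\epsilon t\sum_i\cos\theta_i+O(\epsilon^2)$ in operator norm. By the Trotter formula, as $\epsilon\to0$ at fixed $\tau=\epsilon M$, the vector $\psi_{\epsilon,M}$ tends to the normalized vector $e^{-\tau H}|0\rangle$. Path moments also converge, because (4) is a bounded reweighting of a random walk that converges, with all moments, to a Poisson jump process. Letting $\tau\to\infty$ then gives $\psi$ and $G$. We always take the limits in this order.

We use three facts about weights $\exp(-\frac12n\cdot Qn+b\cdot n)$ on integer vectors, with $Q$ positive definite.

**(P1)** (FKG and Holley [13].) Let $Q_{xy}\le0$ for $x\neq y$, and confine each $n_x$ to a finite interval. Increasing functions are then positively correlated. Their expectations increase when $b$ or the endpoints of the intervals are raised. Conditioning on $n_x$ is the case of a one-point interval.

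**(P2)** (Griffiths and Ginibre [14].) Let $Q_{xy}\le0$ for $x\ne y$ and $b=0$. Then $\mathbb E[n_xn_y]$, $\mathbb E[n_x^4]$ and $\mathbb E[\operatorname{sgn}n_x\operatorname{sgn}n_y]$ are nonnegative, and they increase when entries of $Q$ are lowered. In particular, pinning sites to zero decreases them.

**(P3)** (See [15].) For $b=0$, the covariance matrix decreases as a quadratic form when $Q$ increases as a quadratic form.

For (P3), take independent copies $n,n'$. Given the parities of $u=n+n'$, the vectors $u$ and $n-n'$ are independent and identically distributed. Therefore

$$
\operatorname{Cov}\big((f\cdot n)^2,(g\cdot n)^2\big)=\tfrac12\,\mathbb E\Big[\mathbb E\big[(f\cdot u)(g\cdot u)\,\big|\,\text{parities}\big]^2\Big]\ge0 .
$$

Differentiating $\mathbb E(f\cdot n)^2$ as multiples of $gg^{T}$ are added to $Q$ proves the claim.

These facts pass to the limit. By (P2), $G_{ij}(s)$ is nonnegative, grows with the volume, and dominates its finite-$\tau$ version. By (P3), $K\succeq K'\succ0$ implies $G(0)\preceq G'(0)$ and $\chi\preceq\chi'$. The last statement uses $f\cdot\chi f=\lim_{T\to\infty}T^{-1}\operatorname{Var}\int_0^Tf\cdot n(s)\,ds$.

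## III. Entanglement entropy in non-perturbative approach

### A. Entanglement entropy and classical information

We write $I$ for the Shannon mutual information. The next lemma is proved by differentiating an interpolation inequality at its endpoint. This device goes back to Hirschman, and Nanda and Wang have applied it to the entanglement of superpositions [16].

**Lemma 1.** Let $x,y$ range over finite sets, and let

$$\psi(x,y)=\int f_\omega(x)g_\omega(y)\,d\omega$$

be a unit vector with $f_\omega,g_\omega>0$. Let $X=(X_A,X_B)$, $\omega$ and $\omega'$ have the joint density $f_\omega(x)g_\omega(y)f_{\omega'}(x)g_{\omega'}(y)$. Then the entanglement entropy of $\psi$ satisfies $S\le I(X:\omega,\omega')$.

*Proof.* Write $p$ for marginal and conditional densities. Then $p(x,y)=\psi^2$ and $p(x,y,\omega)=\psi f_\omega g_\omega$. Define

$$
r=\frac{f_\omega(x)g_\omega(y)}{p(\omega)\sqrt{p(x|\omega)p(y|\omega)}}=\frac{p(x,y|\omega)}{\psi(x,y)\sqrt{p(x|\omega)p(y|\omega)}},
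\qquad
\psi_z=\int f_\omega g_\omega\,r^{-z}\,d\omega .
$$

For $0\le\operatorname{Re}z\le1$ the integrand is bounded by $f_\omega g_\omega+p(\omega)$. So $\psi_z$ is bounded and continuous on this strip, and analytic inside it.

For $\operatorname{Re}z=0$ we have $|\psi_z|\le\psi$ entrywise, so the Hilbert–Schmidt norm of $\psi_z$ is at most 1. At fixed $\omega$ the ratio $r$ factorizes in $x$ and $y$. Hence for $\operatorname{Re}z=1$ the matrix $\psi_z$ is an average over $p(\omega)$ of products of unit vectors, and its trace norm is at most 1.

Take the Schmidt decomposition $\psi=\sum_k\sqrt{\lambda_k}\,e_k\otimes e_k'$ with $\lambda_k>0$ and real vectors, and set

$$
F(z)=\sum_k\lambda_k^{(1-z)/2}\langle e_k\otimes e'_k,\psi_z\rangle .
$$

The two norm bounds give $|F|\le1$ on both boundary lines. By the three lines theorem $|F|\le1$ on the strip. Since $F(0)=1$, the right derivative at $0$ is nonpositive.

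This derivative equals $\frac12S-\mathbb E\ln r$. Differentiation under the integral is allowed because $r\le1/\min\psi$ and $f_\omega g_\omega/r$ is integrable. Thus

$$
S\le2\,\mathbb E\ln r=I(X:\omega)+I(X_A:X_B|\omega).
$$

Given $(\omega,\omega')$, the variables $X_A$ and $X_B$ are independent. So $I(X_A:X_B|\omega)\le I(X:\omega'|\omega)$, and the chain rule completes the proof. ∎

### B. Entanglement entropy for N coupled oscillators

We need a covariance comparison of the kind introduced by Newman [17].

**Lemma 2.** In the setting of (P1), let all intervals be $[-L,L]$ and let $Q$ have nonnegative row sums. Let $\phi$ be increasing and 1-Lipschitz, let $Z$ be a set of sites, and put $u=\mathbb E[\phi(n_y)|n_Z]$. Then for every increasing $F$,

$$
\operatorname{Cov}(u,F)\le\sum_{x\in Z}\operatorname{Cov}(n_x,F).
$$

*Proof.* Let $\mathbf 1$ be the vector of ones, and condition on $n_Z=z$. The shifted field $n+\mathbf 1$ has the same matrix $Q$ and the linear term $b+Q\mathbf 1\ge b$. Its intervals are raised by one, and its values on $Z$ are $z+\mathbf 1\ge z+e_x$.

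By (P1) it stochastically dominates $n$ conditioned on $n_Z=z+e_x$. Hence $u(z+e_x)\le u(z)+1$. The function $\sum_{x\in Z}n_x-u$ is therefore increasing, and (P1) gives the claim. ∎

*Proof of Theorem 1.* Restrict (4) to $|n_i(k)|\le L$. For each pair $i\in A$, $j\in B$ with $K_{ij}\ne0$ and each time $|k|<M$, define

$$
w_\alpha=\sqrt{\epsilon_k|K_{ij}|}\,\big(n_i(k)+n_j(k)\big),\qquad Y^\sigma_\alpha=\sqrt\sigma\,w_\alpha+\xi_\alpha,\qquad 0\le\sigma\le1 .
$$

Here $\alpha=(i,j,k)$ and the $\xi_\alpha$ are independent standard normal variables. We put $\epsilon_k=\epsilon$ for $k\ne0$. The time $k=0$ is used twice, as $0^-$ and $0^+$, each with $\epsilon_k=\epsilon/2$.

The joint density of $n$ and $Y^\sigma$ is proportional to

$$P(n)\exp\Big[-\tfrac12\sum_\alpha(Y^\sigma_\alpha-\sqrt\sigma\,w_\alpha)^2\Big].$$

In it the coefficient of $n_i(k)n_j(k)$ across the cut is $(1-\sigma)\epsilon|K_{ij}|\ge0$. The observations only increase the row sums of the quadratic form. Thus (P1) and Lemma 2 apply to the law of $n$ given $Y^\sigma$.

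*Step 1: reduction to a mutual information.* At $\sigma=1$ all couplings across the cut cancel, so $Y^1$ is a Hubbard–Stratonovich field for the cut. Let $\omega$ consist of its components with $k<0$ or $k=0^-$, and let $\omega'$ consist of the others.

Split the potential at time zero equally between past and future. At fixed $X$ and $\omega$, the sum over past heights is a product $f_\omega(X_A)g_\omega(X_B)$. The future gives the same expression with $\omega'$, after time reflection. Integrating $f_\omega g_\omega$ over $\omega$ returns the regulated wave function. By Lemma 1 its entropy satisfies

$$
S\le I(X:Y^1).\tag{5}
$$

*Step 2: a formula for the information.* The identity of Guo, Shamai and Verdú [18] states that

$$\frac d{d\sigma}I(n:Y^\sigma)=\frac12\sum_\alpha\mathbb E\operatorname{Var}(w_\alpha|Y^\sigma).$$

It also holds conditionally on $X$. Since $X$ is a function of $n$, we have $I(X:Y^\sigma)=I(n:Y^\sigma)-I(n:Y^\sigma|X)$. The law of total variance gives

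$$
I(X:Y^1)=\frac12\int_0^1d\sigma\sum_\alpha\mathbb E\operatorname{Var}(u_\alpha|Y^\sigma),\qquad u_\alpha=\mathbb E[w_\alpha|X,Y^\sigma].\tag{6}
$$

*Step 3: removing the conditioning.* Apply Lemma 2, at fixed $Y^\sigma$, to the two heights in $w_\alpha$:

$$
\operatorname{Var}(u_\alpha|Y^\sigma)=\operatorname{Cov}(u_\alpha,w_\alpha|Y^\sigma)\le2\sqrt{\epsilon_k|K_{ij}|}\sum_{x\in\Lambda}\operatorname{Cov}(X_x,w_\alpha|Y^\sigma).\tag{7}
$$

By (P1), both $\mathbb E[X_x|Y^\sigma]$ and $\mathbb E[w_\alpha|Y^\sigma]$ increase with $Y^\sigma$. In turn, $Y^\sigma$ is an increasing function of $(n,\xi)$. Increasing functions of $(n,\xi)$ are positively correlated, by (P1) and the independence of the $\xi_\alpha$. So the two conditional means have nonnegative covariance, which means

$$
\mathbb E\operatorname{Cov}(X_x,w_\alpha|Y^\sigma)\le\operatorname{Cov}(X_x,w_\alpha).\tag{8}
$$

Equations (5)–(8) give

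$$
S\le\sum_{i\in A,\,j\in B}|K_{ij}|\sum_{x\in\Lambda}\epsilon\sum_{|k|<M}\mathbb E\big[n_x(0)\big(n_i(k)+n_j(k)\big)\big].
$$

Let $L\to\infty$ and then take the limits of Section II C. The right side is bounded in the limit by that of (2). The states converge in norm, and the von Neumann entropy is lower semicontinuous. This proves (2). ∎

### C. Bounds on the susceptibility

#### 1. Gaussian bound

In the $\theta$ representation the ground state defines a stationary diffusion $\theta(s)$, which we lift to $\mathbb R^\Lambda$. On an interval $[T_0,T_1]$ its law is that of Brownian motion with covariance $K$, started uniformly on the torus and weighted by

$$
\psi(\theta(T_0))\,\psi(\theta(T_1))\,e^{-\int(W(\theta)-E)\,ds}.\tag{9}
$$

For a real vector $f$ put $u=K^{-1}f$ and $\Theta_T=u\cdot(\theta(T)-\theta(0))$. The Feynman–Kac formula gives

$$\mathbb E\,e^{\mathrm i\Theta_T}=\langle\psi|e^{-T(H_u-E)}|\psi\rangle,\qquad H_u=H+f\cdot n+\tfrac12u\cdot Ku .$$

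Expanding to second order in $u$ yields $\mathbb E\,\Theta_T^2=Tu\cdot Ku-2\int_0^T(T-s)f\cdot G(s)f\,ds$. Hence

$$
\lim_{T\to\infty}T^{-1}\,\mathbb E\,\Theta_T^2=f\cdot(K^{-1}-\chi)f .\tag{10}
$$

**Lemma 3.** For every positive definite $K$,

$$
\chi\preceq K^{-1},\qquad (f\cdot G(0)f)^2\le\tfrac t2\,|f|^2\,f\cdot\chi f .\tag{11}
$$

A single oscillator with $K=v$ satisfies

$$
\langle n^2\rangle\le\frac{64t^2}{v^2},\qquad \chi\le\min\Big(\frac1v,\frac{512\,t^2}{v^3}\Big).\tag{12}
$$

*Proof.* The first bound follows from (10). For the second, consider the spectral measure of $H-E$ in the vector $(f\cdot n)\psi$. Its mass is $f\cdot G(0)f$ and its inverse first moment is $\frac12f\cdot\chi f$. By the double commutator formula its first moment is $t\sum_if_i^2\langle\cos\theta_i\rangle\le t|f|^2$. Now apply the Cauchy–Schwarz inequality.

For one oscillator the trial state $|0\rangle$ gives $E\le2t$. Therefore

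$$\tfrac v2\langle n^2\rangle\le2t\sum_k\psi(k)\psi(k+1)\le4t\langle n^2\rangle^{1/2},$$

because every product in the sum contains a nonzero index. This bounds $\langle n^2\rangle$.

Odd states have energy at least $v/2$. For $v\ge8t$ they lie at least $v/4$ above $E$, so $\chi\le8\langle n^2\rangle/v$. For $v<8t$ the minimum in (12) equals $1/v$. ∎

#### 2. Chains with $\gamma\ge1$

**Lemma 4.** Let $\gamma\ge1$, and consider a chain with $n_0=n_{N+1}=0$ and

$$
n\cdot Kn=\sum_{j=0}^NJ_j(n_{j+1}-n_j)^2+\sum_{j=1}^Nv_jn_j^2,\qquad J_j\ge1,\quad v_j\ge0 .\tag{13}
$$

Then, with an absolute constant $C$,

$$G_{ij}(s)\le Ct^2e^{-(|i-j|+|s|)/20},\qquad\langle n_j^4\rangle\le Ct^2 .$$

*Proof.* By (P2) we may set $v=0$. We apply a Peierls argument to (4), which is now a planar model with zero boundary values.

Suppose $n_x\ge1$ at a space-time point $x$. The outer boundary $\Gamma$ of the cluster of $x$ in $\{n\ge1\}$ is a simple dual loop. Suppose it cuts $k$ temporal bonds and $\ell$ spatial bonds. Across each of them the height drops outwards by at least one. Subtracting 1 inside $\Gamma$ is an injective map, and it multiplies the weight by at least $1/w(\Gamma)$, where $w(\Gamma)=q^ke^{-\epsilon\ell/2}$.

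A loop around $x$ crosses the horizontal half-line to the right of $x$, at one of at most $k$ positions. From there it consists of $k$ horizontal steps, each with two possible directions, separated by vertical runs. The last run is fixed by closure. With $c=1/20$ this gives

$$
\sum_{\Gamma\text{ around }x}w(\Gamma)\,e^{c(k+\epsilon\ell)}\le\sum_{k\ge2}k\Big[2qe^c\coth\frac{\epsilon(1-2c)}4\Big]^k .
$$

As $\epsilon\to0$ the bracket tends to $8te^c/(1-2c)<10t$. Since $t\le1/32$, for small $\epsilon$ the sum is at most $\delta=400t^2<1/2$.

The same map gives $P(n_x=h+1)\le\delta\,P(n_x=h)$ for $h\ge0$. Together with the symmetry $n\to-n$, this bounds the moments.

Given $|n|$, the signs form an Ising ferromagnet. In its Edwards–Sokal representation [19], connected sites have the same sign. Hence

$$
\mathbb E[n_xn_y]\le2\,\mathbb E\big[n_xn_y;\ x,y\text{ lie in one cluster of }\{n\ge1\}\big].
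$$

The map bounds the contribution of each $\Gamma$ to the last expectation by $w(\Gamma)\,\mathbb E[(|n_x|+1)(|n_y|+1)]$. A loop around both points has $k+\epsilon\ell\ge|i-j|+|s|$. Summing over $\Gamma$ and passing to the limit proves the lemma. ∎

#### 3. Massless field at any polymer scale

At zero mass the bound $\chi\preceq K^{-1}$ is not uniform in the volume. Here we use screening by instantons. This mechanism is due to Polyakov, and Göpfert and Mack proved it for the integer Gaussian model on a three dimensional space-time lattice [20]. We need one consequence of it for the Hamiltonian (1). We derive this directly, by a variance bound of Chapman–Robbins type [21].

**Lemma 5.** On the cubic lattice with $d\ge2$, $\chi\preceq C(d,\gamma)$ for all $\Lambda$ and all $\mu\ge0$.

*Proof.* Constants $C$ depend only on $d$ and $\gamma$. Terms written $O(1)$ are bounded as $T\to\infty$ at fixed $\Lambda$, $\mu$ and $f$. We write $\int dy$ for the sum over sites combined with the integral over time.

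*Step 1: shifting the path.* Let $h(s)$ be a path of finite energy that vanishes in the far past and is a constant in $2\pi\mathbb Z^\Lambda$ in the far future. The endpoint factors in (9) are periodic. So by the Cameron–Martin formula $\mathbb E\,F(\theta+h)=\mathbb E[F(\theta)D_h]$, with

$$
\ln D_h=\int\dot h\cdot K^{-1}d\theta-\frac12\int\dot h\cdot K^{-1}\dot h\,ds-\int\big[W(\theta-h)-W(\theta)\big]ds .
$$

Compare $D_hD_{h'}$ with $D_{h+h'}$, and then apply the shift formula to $h+h'$. This gives $\mathbb E[D_hD_{h'}]=\mathbb E\,e^{\Xi(h,h')}$, where

$$
\Xi(h,h')=\int\dot h\cdot K^{-1}\dot h'\,ds-2t\operatorname{Re}\int dy\;e^{\mathrm i\theta}(e^{\mathrm ih}-1)(e^{\mathrm ih'}-1).\tag{14}
$$

*Step 2: the instantons.* Let $\Omega=K^{1/2}$. For $z=(x,s_0)$ put $b_z(s)=\pi e^{-|s-s_0|\Omega}e_x$ and

$$
h_z(s)=\begin{cases}b_z(s),&s<s_0,\\ 2\pi e_x-b_z(s),&s\ge s_0.\end{cases}
$$

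This path is continuous, and $\dot h_z=\Omega b_z$. Modulo $2\pi$ it equals $\tilde b_z=\operatorname{sgn}(s_0-s)\,b_z$.

The path $h_z$ only approaches its limits, but it does so exponentially. We therefore cut it off at large $|s|$ and remove the cutoff in the final inequality. Only $\Xi$ and the increments of $h_z$ appear there, and they converge uniformly.

The heat kernel of $K$ is nonnegative and is dominated by the massless kernel on $\mathbb Z^d$. The latter is at most $C(1+\tau+|x-x'|^2)^{-d/2}$ at time $\tau$. Insert this in the subordination formula

$$e^{-s\Omega}=\int_0^\infty\frac{s\,e^{-s^2/4\tau}}{2\sqrt\pi\,\tau^{3/2}}\,e^{-\tau K}d\tau .$$

It follows that $0\le b_z(y)\le C(1+|y-z|)^{-d}$.

Since $2d>d+1$, the function $(1+|y|)^{-2d}$ is integrable on $\mathbb Z^d\times\mathbb R$. With $\rho=1+|z-z'|$, the standard estimates for convolutions of powers give

$$
\int b_zb_{z'}\,dy\le C\rho^{-(d-1)},\qquad\int b_z^2b_{z'}\,dy\le C\rho^{-d},\qquad\int b_z^2b_{z'}^2\,dy\le C\rho^{-2d}.\tag{15}
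$$

*Step 3: the trial variable.* Let $c_{\pm1}=\pm\frac23$ and $c_{\pm2}=\mp\frac1{12}$. Then $\sum_pc_pp^k$ equals 1 for $k=1$ and vanishes for $k=0,2,3,4$. Put $f_z=f_x\mathbf 1_{[0,T]}(s_0)$ and

$$
\Sigma=\frac1{2\pi}\int dz\,f_z\sum_pc_pD_{ph_z}.
$$

The shift formula and (14) give

$$
\mathbb E[\Sigma\,\Theta_T]=T\,f\cdot K^{-1}f+O(1),\qquad
\mathbb E\,\Sigma^2=\frac1{4\pi^2}\iint dz\,dz'f_zf_{z'}\sum_{p,p'}c_pc_{p'}\,\mathbb E\,e^{\Xi_{pp'}},\tag{16}
$$

where $\Xi_{pp'}=\Xi(ph_z,p'h_{z'})$. Write $e^\Xi=1+\Xi+\Phi(\Xi)$. The constant term drops out of the sum over $p,p'$.

*Step 4: the linear term.* With $\phi(b)=\sum_pc_p\sin pb$,

$$
\sum_{p,p'}c_pc_{p'}\Xi_{pp'}=\int b_zb_{z'}\,dy+2t\int\cos\theta\;\phi(\tilde b_z)\phi(\tilde b_{z'})\,dy .
$$

Since $\int b_z\,ds_0=2\pi\Omega^{-1}e_x$, the first term contributes $T f\cdot K^{-1}f+O(1)$ to $\mathbb E\,\Sigma^2$. The second contributes at most $C\|\int dz\,f_z\phi(\tilde b_z)\|_2^2$.

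The function $\tilde b_z$ is odd in $s-s_0$ and decays exponentially, so $\|\int dz\,f_z\tilde b_z\|_2=O(1)$. The difference $\phi(\tilde b_z)-\tilde b_z$ is bounded by $Cb_z^2$, and hence by an integrable function of $y-z$. By Young's inequality the second term contributes at most $CT|f|^2+O(1)$.

*Step 5: the nonlinear term.* In (14) write $e^{\mathrm ip\tilde b}-1=\mathrm ip\tilde b+\delta_p$, where $|\delta_p|\le2b^2$. Then

$$
\Xi_{pp'}=pp'\alpha+p'\beta_p+p\beta'_{p'}+\eta_{pp'} ,
$$

where each coefficient depends on $p,p'$ only as indicated. By (15), for every path $\theta$,

$$|\alpha|\le C\rho^{-(d-1)},\qquad|\beta_p|,|\beta'_{p'}|\le C\rho^{-d},\qquad|\eta_{pp'}|\le C\rho^{-2d}.$$

All these quantities are bounded, so Taylor's theorem gives

$$
\Phi(\Xi_{pp'})=\Phi\big(p'(p\alpha+\beta_p)\big)+\Phi\big(p(p'\alpha+\beta'_{p'})\big)-\Phi(pp'\alpha)+\mathcal R,\qquad|\mathcal R|\le C\rho^{-2d}.
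$$

For bounded $\zeta$ the choice of the $c_p$ ensures $|\sum_pc_p\Phi(p\zeta)|\le C|\zeta|^5$. Apply this to the $p'$ sum in the first term and to the $p$ sum in the other two. Since $5(d-1)\ge2d$,

$$\Big|\sum_{p,p'}c_pc_{p'}\Phi(\Xi_{pp'})\Big|\le C\rho^{-2d}.$$

This kernel is integrable, so it contributes at most $CT|f|^2$.

*Step 6: conclusion.* We have shown that $\mathbb E\,\Sigma^2\le T(f\cdot K^{-1}f+C|f|^2)+O(1)$. Insert this bound, (10) and (16) into $\mathbb E(\Theta_T-\Sigma)^2\ge0$. Divide by $T$ and let $T\to\infty$. The terms containing $K^{-1}$ cancel, leaving $f\cdot\chi f\le C|f|^2$. ∎

### D. Area law for free scalar field

For the lower bounds put $\varsigma_i=\operatorname{sgn}n_i$. We use two standard facts. Holevo's bound gives $S(A)\ge I(X_A:X_B)$. Pinsker's inequality gives $I(X_i:X_j)\ge\frac12\operatorname{Cov}(\varsigma_i,\varsigma_j)^2$.

**Lemma 6.** Let $K$ be ferromagnetic with $K_{ij}\le-1$ and $K_{ii},K_{jj}\le\kappa$, where $\kappa>1$. Then $\langle\varsigma_i\varsigma_j\rangle\ge g_0(\kappa,t)>0$.

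*Proof.* By (P2) it suffices to treat two oscillators with diagonal entries $\kappa$ and off-diagonal entry $-1$. Given the absolute values along the path, the signs are ferromagnetic. Hence $\psi(n_1,n_2)\ge\psi(n_1,-n_2)$ for $n_1,n_2>0$.

If equality always held, $\psi$ would be even in $n_2$. The eigenvalue equation would then give $n_1n_2\psi=0$, which contradicts positivity. So $\langle\varsigma_1\varsigma_2\rangle>0$. ∎

#### 1. Cubic lattice

*Proof of Theorem 2.* In each case $\chi\preceq\chi_*$ for every finite $\Lambda$. Case (a) follows from (11), and case (b) is Lemma 5. In case (c), $K$ dominates the direct sum of the Dirichlet chains along one coordinate direction, so (P3) and Lemma 4 give $\chi\preceq Ct^2$.

To bound the row sums, take a large cube $\Lambda'$. Whenever $\Lambda+z\subset\Lambda'$, (P2) gives $\chi^{\Lambda}_j\le\chi^{\Lambda'}_{j+z}$. Summing over these $z$,

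$$
\#\{z\}\;\chi^\Lambda_j\le\mathbf 1\cdot\chi^{\Lambda'}\mathbf 1\le\chi_*|\Lambda'| .
$$

As the cube grows, $\#\{z\}/|\Lambda'|\to1$. Hence $\chi_j\le\chi_*$, and Theorem 1 gives the upper bound. The same argument and (11) give

$$\sum_xG_{xj}(0)\le g_*:=\sqrt{t\chi_*/2}.$$

For the lower bound, choose greedily at least $|\partial A|/4d$ boundary bonds with no common endpoints, and order them. Keep each one independently with probability $\nu=\min(1,g_0/2g_*)$, where $g_0=g_0(2d+\mu^2,t)$. For a kept bond $(i,j)$, let $Z$ be the set of endpoints of the earlier kept bonds.

The chain rule, Pinsker's inequality and Jensen's inequality give

$$
S(A)\ge\sum_{\text{kept}}I(X_i:X_j|X_Z)\ge\frac12\sum_{\text{kept}}\big[\mathbb E\operatorname{Cov}(\varsigma_i,\varsigma_j|X_Z)\big]^2 .
$$

Apply Lemma 2 to $\phi=\operatorname{sgn}$, and note that $n_j-\varsigma_j$ is increasing. After removing the regulators,

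$$
\mathbb E\operatorname{Cov}(\varsigma_i,\varsigma_j|X_Z)=\langle\varsigma_i\varsigma_j\rangle-\operatorname{Cov}\big(\mathbb E[\varsigma_i|X_Z],\varsigma_j\big)\ge g_0-\sum_{x\in Z}G_{xj}(0).
$$

Averaged over the choice of the earlier bonds, the last sum is at most $\nu g_*\le g_0/2$. One more use of Jensen's inequality yields

$$S(A)\ge\frac{\nu g_0^2}{32d}\,|\partial A| .\qquad∎$$

#### 2. Radial lattice

*Proof of Theorem 3.* Equation (3) can be written as in (13), with $J_0=1$ and $J_j=1+\frac1{4j(j+1)}\le\frac98$. The on-site terms are

$$
v_1=\mu^2+l(l+1)+\tfrac18,\qquad v_j=\mu^2+\frac{l(l+1)}{j^2}-\frac1{2j^2(j^2-1)}\quad(j\ge2).
$$

For $l\ge1$ we have $v_j\ge\mu^2+l^2/j^2$. So $K$ is ferromagnetic, $K\succeq\operatorname{diag}(v_j)$, and Theorem 1 gives

$$
S_l(R)\le\tfrac98(\chi_R+\chi_{R+1}).\tag{17}
$$

The chain with $l=0$ need not be ferromagnetic, and we treat it separately. Write $n_j/j$ as a telescoping sum and use $\sum_{k\ge j}(k+\frac12)^{-2}\le1/j$. This gives $n_j^2\le j\,n\cdot Kn$ for real $n$, so $(K^{-1})_{jj}\le\min(j,\mu^{-2})$.

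By (11), $\langle n_j^2\rangle^2\le\frac t2(K^{-1})_{jj}$. An integer variable of variance $V$ has Shannon entropy at most $\frac12\ln[2\pi e(V+\frac1{12})]$. The von Neumann entropy of the first $R$ sites is at most the sum of the Shannon entropies of their heights. Therefore

$$
S_0(R)\le CR\ln\big(2+t\min(R,\mu^{-2})\big).\tag{18}
$$

(a) For $1\le l\le R$ the diagonal entries of $K$ at $R$ and $R+1$ are at most $5+\mu^2$. Lemma 6 gives $S_l(R)\ge g_0^2/2$. There are $R^2+2R$ such chains.

(b) Let $l\ge1$. By (P3) and (12), $\langle n_j^2\rangle\le64t^2/v_j^2$. Since $|n|^{4/3}\le n^2$ on the integers, Hölder's inequality and Lemma 4 give

$$
G_{ij}(s)\le\langle n_j^2\rangle^{3/4}\langle n_i^4\rangle^{1/4}\le Ct^2v_j^{-3/2}.
$$

Take the geometric mean of this bound, with weight $5/6$, and the exponential bound of Lemma 4, with weight $1/6$. Summing over $i$ and integrating over $s$ gives $\chi_j\le Ct^2v_j^{-5/4}$. Lemma 4 alone gives $\chi_j\le Ct^2$. By (17),

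$$
\sum_{l\ge1}(2l+1)S_l(R)\le Ct^2\sum_{l\ge1}l\,\min\Big[1,\Big(\frac{R+1}l\Big)^{5/2}\Big]\le Ct^2R^2 .
$$

Adding (18) proves (b).

(c) Let $F(v)$ be the minimum in (12). For $l\ge1$, sum (17) over $R$ and use (P3):

$$
\sum_{R<N}S_l(R)\le\tfrac94\,\mathbf 1\cdot\chi\mathbf 1\le\tfrac94\sum_{j=1}^NF(\mu^2+l^2/j^2).
$$

Since $F$ is decreasing,

$$
\sum_{l\ge1}l\,F(\mu^2+l^2/j^2)\le2j^2\int_{\mu^2+1/(4j^2)}^\infty F(v)\,dv\le Cj^2\ln\Big(2+\frac t{\mu^2+N^{-2}}\Big).
$$

Sum over $j$ and add (18), using $\min(R,\mu^{-2})\le2/(\mu^2+N^{-2})$. This proves (c). ∎

*Implication of the result.* The disentangling effect found at first order in [7] is a property of the exact vacuum. The coefficient of the area is $O(\gamma^{-4})$ for large $\gamma$, although it is positive for every finite $\gamma$. In the ranges covered by Theorem 2 and Theorem 3(b), polymer quantization cannot produce an enhancement such as $|\partial A|\ln|\partial A|$.

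## IV. Discussion

We have obtained the area law for the polymer scalar field without constructing its reduced density matrix. On the cubic lattice in two or more dimensions the result is two-sided, and it holds for all masses, polymer scales and regions. On the radial lattice it turns the main numerical observation of [7] into a theorem that is uniform in the number of sites. The central estimate (2) needs neither a gap nor a finite local dimension.

Some questions remain open.

* We determine the order of the entropy. We do not prove that $S(R)/R^2$ converges, and we do not claim that the power $\gamma^{-4}$ is optimal.
* At zero mass the constant in Theorem 2(b) is not uniform as $\gamma\to0$, because it relies on screening.
* On the radial lattice with $\gamma<1$ the upper bound is proved only after averaging over the radius, and at zero mass it carries a logarithm.

The last two limitations arise because (7) is linear in the conditional covariances, whereas for a Gaussian field the variance in (6) is quadratic in them. An estimate that kept this quadratic structure would be a natural route to bounds uniform down to the Fock limit.
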